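\documentclass[a4paper,aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Exact quantum memory at finite coupling with two passes of light through an atomic ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a light pulse and a Larmor precessing atomic ensemble can exchange their states completely at a finite coupling strength $\kappa$. The pulse crosses the ensemble twice and is reflected from an empty cavity in between. Neither squeezed states nor measurements are required. The residual amplitude $e^{-\kappa^2/2}$ of the known double-pass memory is replaced by $(4-\kappa^2)/(4+\kappa^2)$, which vanishes at $\kappa^2=4$. We prove that this is optimal, whatever quantum operation is applied to the light between the passes, and that a passive loop which stores no light cannot beat the exponential law. We also determine the optimal efficiency in the presence of atomic decay. It is reached in the same setup and exceeds that of the known scheme for every coupling and every decay parameter.
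\end{abstract}

\maketitle

\section{Introduction}

The Faraday interaction is one of the simplest ways to couple light to the collective spin of an atomic ensemble \cite{HSP}. It is of the Quantum Non Demolition (QND) type, so a quantum memory has to combine it with measurement and feedback \cite{Julsgaard} or use it several times. The central question is how good the state transfer can be for a given number of passes and a given coupling strength $\kappa$.

For spins at rest, three passes give an exact swap if the whole pulse waits in a delay line between them \cite{KP,Fiurasek}. With fewer passes, perfect transfer has been approached by means of strong squeezing or additional active operations \cite{FSOP,MF,LC}. Sherson \textit{et al.} \cite{Sherson} removed the delay lines and obtained an exponentially small error with four passes. Muschik, Hammerer, Polzik and Cirac \cite{MHPC} found that Larmor precession reduces this to two passes through a single cell, with efficiency $1-e^{-\kappa^2}$. Later interfaces based on the tensor polarizability \cite{Wasilewski}, on adiabatic Raman transfer \cite{Gorshkov} or on homodyne feedback \cite{NBB} likewise become perfect only in the limit of infinite integrated coupling. To our knowledge, it has not been settled whether two Faraday passes can give an exact transfer, or what their best efficiency is.

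In this paper we answer both questions. Two passes of a single pulse achieve an \textit{exact} state exchange at $\kappa^2=4$. No protocol with two passes does so at a smaller coupling, and below this threshold our protocol has the largest possible efficiency. The upper bound covers arbitrary processing of the light between the passes, including nonlinear elements and measurements. Both the bound and the protocol extend to decaying atoms.

The setup consists of a spin polarized ensemble in a magnetic field and a loop containing an empty cavity tuned to one Larmor sideband. Several of its ingredients are known. Karg \textit{et al.} \cite{Karg} showed that a double pass with a phase shift of $\pi$ produces a Hamiltonian coupling to a system inside the loop. Guo and Gr\"oblacher \cite{GG} used a narrow cavity in a feedback loop to select one optomechanical sideband, and filter cavities in front of a homodyne detector go back to \cite{Kimble}. Wong and Jiang \cite{WJ} showed that returning radiation permits perfect capture of a pulse by a resonator with bounded beam splitter couplings; see also \cite{Deng}. Our effective equations are those of a decaying Rosen-Zener model \cite{RZ,VS}. What we add is the limit on two-pass memories and the protocols which attain it.

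Section \ref{Idea} explains the mechanism and collects the results. The memory is treated in section \ref{Memory} and its optimality in section \ref{Limits}. Section \ref{Noise} discusses atomic decay and optical losses. Three appendices contain the longer derivations.

\section{Basic idea and central results}\label{Idea}

We use the model of \cite{MHPC}. The atoms are polarized along $\hat x$, and their transverse spin is a single oscillator $b=(x_A+ip_A)/\sqrt2$ with Larmor frequency $\Omega$. The pulse has a strong $\hat x$-polarized component and a quantum field in $\hat y$ polarization. The coupling in each pass is
\begin{equation}
g(t)=\kappa f(t),\qquad \int f^2dt=1,
\end{equation}
where $f$ is the envelope of the strong component. Thus $\kappa^2$ is proportional to the pulse energy and agrees with the parameter of \cite{MHPC}. As there, we work in the regime $\Omega T\gg1$, where $T$ is the pulse width. The word ``exact'' refers to this limit. Corrections are bounded in appendix \ref{AppRWA}.

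Let the pulse cross the ensemble twice along the same axis, with the sign of the quantum field inverted in between. The second pass then undoes the first. Now insert a one-sided cavity of linewidth $\gamma\ll\Omega$, which is resonant only with the upper sideband of the $\hat y$-polarized field. The two mode squeezing interaction, which involves the lower sideband, still cancels. The upper sideband acquires an extra phase $\pi$, so that the beam splitter interaction survives.

The cavity also holds this sideband for a time of order $1/\gamma$. If light returns at once, the spin amplitude decreases at a rate proportional to its present value, and the result is an exponential. With the cavity, the spin is driven by light which it emitted earlier, when its amplitude was larger. The amplitude can therefore be driven all the way to zero.

\paragraph*{Quantum memory} Choose
\begin{equation}\label{pulse}
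f(t)=\frac{\mathrm{sech}(t/T)}{\sqrt{2T}},\qquad \gamma T=\frac{8}{\kappa^2},
\end{equation}
and let $a_f$ be the upper sideband mode with envelope $f$. Then
\begin{equation}\label{BS}
\begin{pmatrix}b^{out}\\ a_f^{out}\end{pmatrix}
=\begin{pmatrix}\mu&-\tau\\ \tau&\mu\end{pmatrix}
\begin{pmatrix}b^{in}\\ a_f^{in}\end{pmatrix},
\end{equation}
with
\begin{equation}\label{mutau}
\mu=\frac{4-\kappa^2}{4+\kappa^2},\qquad \tau=\frac{4\kappa}{4+\kappa^2}.
\end{equation}
At $\kappa^2=4$ this is a swap. Incoming and outgoing mode have the same shape as the strong pulse. For $0<\kappa^2<4$ we have $\mu=\exp[-2\,\mathrm{artanh}(\kappa^2/4)]<e^{-\kappa^2/2}$, so the error is smaller than in \cite{MHPC} throughout; see table \ref{Tab}. Every $\kappa^2>4$ also allows an exact transfer, with a different linewidth.

\begin{table}[t]
\caption{Error $1-\tau^2$ of a single write-in or read-out.\label{Tab}}
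\begin{ruledtabular}
\begin{tabular}{lcccc}
$\kappa^2$&1&2&3&4\\ \hline
Ref.~\cite{MHPC}&0.368&0.135&0.050&0.018\\
Eq.~(\ref{mutau})&0.360&0.111&0.020&0
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph*{Optimality} Consider any write-in protocol with two passes, or with one pass and feedback, which uses no squeezing prior to the first pass. Let $\tau$ be its gain and $n$ the number of atomic excitations it creates for vacuum input. For $\kappa\le2$ and $\sqrt n\le(4-\kappa^2)/4\kappa$,
\begin{equation}\label{bound}
\tau\le\frac{4\kappa+(4-\kappa^2)\sqrt n}{4+\kappa^2}.
\end{equation}
Equation (\ref{mutau}) attains this bound at $n=0$. The other points of the boundary are reached, or at the end point approached, with a single pass, the same cavity and homodyne feedback.

\paragraph*{Atomic decay} If the atoms decay with total exponent $\eta>0$ during the pulse, the largest efficiency without added noise is
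\begin{equation}\label{optdecay}
\tau_{max}^2=\min_{q>\kappa^2/4}\frac{q^2}{(q-\kappa^2/4)(q+\eta/2+k\coth k)},
\end{equation}
where $k=\sqrt{\eta q+\eta^2/4}$. Our setup attains it with a suitably shaped pulse.

\section{Quantum memory}\label{Memory}

The quantum field is described in the frame of the carrier by $a(t)=[x(t)+ip(t)]/\sqrt2$, with $[a(t),a^\dag(t')]=\delta(t-t')$ and $\hbar=1$. One pass has the Hamiltonian $g\,p_A\,p$. It conserves $p$, adds $gp_A/\sqrt2$ to $a$, and adds $gp$ to $\dot x_A$. The transit time outside the cavity is assumed negligible compared with $1/\Omega$.

Let $a_1$ be the field after the first pass, $a_2$ the field before the second, and $c$ the cavity mode. With the standard input-output relation of a cavity \cite{GC},
\begin{align}
a_1&=a_{in}+gp_A/\sqrt2,\nonumber\\
\dot c&=-(i\Omega+\gamma/2)c+\sqrt\gamma\,a_1,\nonumber\\
a_2&=\sqrt\gamma\,c-a_1,\label{loop}\\
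a_{out}&=a_2+gp_A/\sqrt2,\nonumber\\
\dot b&=-i\Omega b+g(p_{in}+p_2)/\sqrt2.\nonumber
\end{align}
The atomic term cancels in $a_{out}$. Since $p_1=p_{in}$, the force on the atoms is proportional to $p_{in}+p_2=\sqrt\gamma\,p_c$, where $p_c=-i(c-c^\dag)/\sqrt2$.

We pass to the rotating frame by $b\to e^{-i\Omega t}b$, $c\to-ie^{-i\Omega t}c$ and $a\to-ie^{-i\Omega t}a$. With $G=g\sqrt\gamma/2$,
\begin{align}
\dot b&=-G(c+e^{2i\Omega t}c^\dag),\nonumber\\
\dot c&=G(b-e^{2i\Omega t}b^\dag)-\tfrac\gamma2c+\sqrt\gamma\,a_{in}.\label{full}
\end{align}
For $\Omega T\gg1$ the oscillating terms drop out, leaving
\begin{align}
\dot b&=-Gc,\qquad \dot c=Gb-\tfrac\gamma2c+\sqrt\gamma\,a_{in},\nonumber\\
a_{out}&=\sqrt\gamma\,c-a_{in}.\label{rwa}
\end{align}
Slowly varying modes of $a$ now lie at the upper sideband. Those of $a_{ls}(t)=e^{-2i\Omega t}a(t)$ lie at the lower one.

\subsection{Write-in}

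Let $u$ and $w$ solve
\begin{equation}\label{adj}
\dot u=Gw,\qquad \dot w=-Gu+\tfrac\gamma2w,
\end{equation}
with $u(\infty)=1$ and $w(\infty)=0$. Equations (\ref{rwa}) and (\ref{adj}) imply
\begin{equation*}
\frac{d}{dt}(ub-wc)=-\sqrt\gamma\,w\,a_{in},\quad
\frac{d}{dt}(u^2+w^2)=\gamma w^2.
\end{equation*}
Before the pulse $w$ tends to zero, and we set $\mu=u(-\infty)$. Integration gives $\gamma\int w^2dt=1-\mu^2$ and
\begin{equation}\label{write}
b^{out}=\mu\,b^{in}-\sqrt{1-\mu^2}\,a_w^{in}.
\end{equation}
Here $a_w$ is the normalized mode with envelope proportional to $w(t)$.

For the hyperbolic secant pulse we introduce
\begin{equation*}
z(t)=\int_{-\infty}^tf^2dt',\quad m=\frac{\gamma T}2,\quad \zeta=\frac{\kappa\sqrt m}2.
\end{equation*}
Then $\dot z=f^2=2z(1-z)/T$, $\dot f=(1-2z)f/T$ and $G=2\zeta\sqrt{z(1-z)}/T$. Eliminating $w$ from (\ref{adj}) yields
\begin{equation*}
z(1-z)u''+\Big(\frac{1-m}2-z\Big)u'+\zeta^2u=0,
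\end{equation*}
where a prime denotes $d/dz$. The solution with the required final values is
\begin{equation*}
u={}_2F_1\Big(\zeta,-\zeta;\frac{1+m}2;1-z\Big),\qquad \sqrt\gamma\,w=\frac2\kappa fu'.
\end{equation*}
Gauss's summation formula and the product formula for the gamma function give
\begin{equation}\label{mugen}
\mu=\prod_{j=0}^\infty\left[1-\frac{m\kappa^2}{(2j+1+m)^2}\right].
\end{equation}
For a broad cavity, $m\to\infty$, the product tends to $e^{-\kappa^2/2}$ and we recover the result of \cite{MHPC}. For finite $m$ it has zeros. Two cases are elementary.

(i) For $\zeta=1$, which is the condition (\ref{pulse}),
\begin{equation}\label{case1}
u=1-\frac{2\kappa^2(1-z)}{4+\kappa^2},\qquad \sqrt\gamma\,w=\frac{4\kappa}{4+\kappa^2}f.
\end{equation}
This proves the first row of (\ref{BS}).

(ii) For $\zeta=(1+m)/2$, that is
\begin{equation}\label{family}
\kappa^2=2+m+1/m,
\end{equation}
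we obtain
\begin{equation}\label{case2}
u=z^{(1+m)/2},\qquad \sqrt\gamma\,w=\sqrt m\,z^{(m-1)/2}f,
\end{equation}
and hence $\mu=0$. An exact write-in is thus possible for every linewidth. The required coupling is smallest at $m=1$, where the two cases coincide.

At $m=1$, equation (\ref{mugen}) reads $\mu=\sin(\pi\kappa/2)/(\pi\kappa/2)$. An error of $10\%$ in the pulse energy therefore leaves $\mu^2<0.003$.

The infinite tails of the strong pulse are not essential. For a flat pulse on $[0,T_0]$ with $\kappa^2=3\pi/2$ and $\gamma T_0=3\pi$, equation (\ref{adj}) is solved by $u=e^{-s}(\cos s+\sin s)$ with $s=\gamma(T_0-t)/4$. This vanishes at $t=0$, so again $\mu=0$.

\subsection{Read-out}

In terms of the outgoing field, the cavity equation is $\dot c=Gb+\gamma c/2-\sqrt\gamma\,a_{out}$. For an even pulse put $\bar u(t)=u(-t)$ and $\bar w(t)=w(-t)$. Then
\begin{equation*}
\frac{d}{dt}(\bar ub+\bar wc)=-\sqrt\gamma\,\bar w\,a_{out}.
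\end{equation*}
Let $a_r$ be the normalized mode with envelope proportional to $\bar w$. Integration gives $\sqrt{1-\mu^2}\,a_r^{out}=b^{in}-\mu b^{out}$, and with (\ref{write}),
\begin{equation}\label{read}
a_r^{out}=\sqrt{1-\mu^2}\,b^{in}+\mu\,a_w^{in}.
\end{equation}
In case (i) the function $w$ is even, so that $a_r=a_w=a_f$. This completes the derivation of (\ref{BS}).

\subsection{Fidelity for the complete state transfer}

Inserting (\ref{write}) into (\ref{read}) for a second pulse, whose operators carry an accent, we find
\begin{equation}\label{complete}
\acute a_r^{out}=-(1-\mu^2)a_w^{in}+\mu\sqrt{1-\mu^2}\,b^{in}+\mu\,\acute a_w^{in}.
\end{equation}
If the last two modes are in vacuum, this is, up to a known sign, a pure loss channel with amplitude $\mathcal T=1-\mu^2$. For $\mu=0$ it is the identity, even if the atoms start in a thermal or otherwise unknown state.

\subsubsection{Coherent states}

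The state $|\alpha\rangle$ is retrieved with fidelity $\exp(-\mu^4|\alpha|^2)$. The average over a Gaussian distribution with mean photon number $\bar n$ is
\begin{equation*}
\bar F_{coh}=\frac1{1+\bar n\mu^4}.
\end{equation*}
With $\mu^2=e^{-\kappa^2}$, a fixed fidelity requires $\kappa^2$ to grow like $\frac12\ln\bar n$. In the present scheme $\kappa^2=4$ suffices for all $\bar n$.

\subsubsection{Light qubits}

For $\alpha|0\rangle+\beta|1\rangle$, the reduced state of the retrieved mode has fidelity $(|\alpha|^2+\mathcal T|\beta|^2)^2+(1-\mathcal T^2)|\alpha\beta|^2$. On the Bloch sphere, $|\alpha|^4$ and $|\beta|^4$ average to $1/3$, and $|\alpha\beta|^2$ averages to $1/6$. Therefore
\begin{equation*}
\bar F_{qubit}=1-\tfrac23\mu^2+\tfrac16\mu^4.
\end{equation*}

\section{Optimality}\label{Limits}

\subsection{Bound for an arbitrary loop}\label{Arbitrary}

We now allow arbitrary prescribed couplings $g_j(t)$ in the passes $j=1,2$, with $\kappa_j^2=\int g_j^2dt$. Each pass may couple to any transverse spin component, and the Larmor frequency may be any function of time. No rotating wave approximation is made.

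Between the passes the light may undergo any quantum operation, which we represent by a unitary involving ancillas. After the second pass it does not act on the atoms again. The atoms start in the coherent spin state, and the light entering the first pass is in vacuum apart from the signal. We write $|0\rangle$ for the initial state of the whole system without a signal.

In the frame of the precessing spin,
\begin{equation}\label{bdot}
\dot b=\frac1{\sqrt2}\left(g_1e^{i\theta_1}p_{in}+g_2e^{i\theta_2}p_{out}\right),
\end{equation}
with phases $\theta_j(t)$ fixed by geometry and magnetic field. We have used that the first pass conserves $p_{in}$ and the second conserves $p_{out}$. The loop does not appear in this equation. Integration gives
\begin{equation}\label{identity}
b^{out}=b^{in}+Q_1+Q_2,
\end{equation}
where $Q_1=\frac{\kappa_1}2(a_h^{in}+a_{h'}^{in\,\dag})$ for two normalized modes $h$ and $h'$. The operator $Q_2$ has the same form with $\kappa_2$ and outgoing modes, so it commutes with $b^{out\,\dag}$. The same is true if $Q_2$ is a displacement computed from measurement results. Protocols with one pass and feedback are therefore included.

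Put $|\phi\rangle=b^{out\,\dag}|0\rangle$ and define noise, residual amplitude and gain by
\begin{align*}
n&=\langle0|b^{out\,\dag}b^{out}|0\rangle,\qquad \mu=\langle0|b^{in}|\phi\rangle,\\
\tau^2&=\int|\langle0|a_{in}(t)|\phi\rangle|^2dt.
\end{align*}
Thus $\tau$ is the largest amplitude with which any incoming mode is mapped onto $b^{out}$. A perfect memory has $\tau=1$ and $n=0$. Since $\langle\phi|\phi\rangle=1+n$, Bessel's inequality gives
\begin{equation}\label{bessel}
|\mu|^2+\tau^2\le1+n.
\end{equation}

Next we take the commutator of (\ref{identity}) with $b^{out\,\dag}$. The term $Q_2$ drops out, and the expectation value in $|0\rangle$ is
\begin{equation*}
1=\mu+\langle0|Q_1|\phi\rangle-\langle0|b^{out\,\dag}Q_1|0\rangle.
\end{equation*}
By the Cauchy-Schwarz inequality, the last two terms are bounded in modulus by $\kappa_1\tau/2$ and $\kappa_1\sqrt n/2$. With $\kappa=\kappa_1$ and $\nu=\sqrt n$ we obtain
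\begin{equation}\label{master}
\sqrt{1+\nu^2-\tau^2}\ge1-\frac\kappa2(\tau+\nu).
\end{equation}
In particular, a perfect memory requires $\kappa^2\ge4$.

To derive (\ref{bound}), suppose first that the right hand side of (\ref{master}) is nonnegative. Squaring and dividing by $\tau+\nu$ then gives (\ref{bound}); the case $\tau=\nu=0$ is trivial. Otherwise $\tau+\nu>2/\kappa$, and (\ref{bessel}) implies $\tau-\nu<\kappa/2$. Together these give $\nu>(4-\kappa^2)/4\kappa$, which is outside the stated range.

For the read-out, assume that the device leaves atoms and light in vacuum when nothing is stored. Taking the matrix element of (\ref{identity}) between $\langle0|$ and $b^{in\,\dag}|0\rangle$ gives $1\le|\mu|+\kappa_2\tau/2$. Here $\mu$ and $\tau$ are the amplitudes of $b^{in\,\dag}|0\rangle$ for one final atomic excitation and for one outgoing photon. Since $|\mu|^2+\tau^2\le1$, the value (\ref{mutau}) is optimal here as well. Setting $\kappa_2=0$ shows that a read-out without noise needs the second pass.

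\subsection{Write-in with a single pass}

The second pass acts on the atoms only through $p_2(t)$. For the write-in it may therefore be replaced by homodyne detection of $p_2$ and feedback \cite{WM}. This already gives an exact write-in with one pass at $\kappa^2=4$.

The feedback strength is now free, and we denote it by $g+h(t)$. The cavity equation in (\ref{rwa}) is unchanged, while
\begin{equation*}
\dot b=-\frac{(g+h)\sqrt\gamma}2\,c+\frac h2\left(a_{in}+a_{in,ls}^\dag\right).
\end{equation*}
Accordingly, $G$ is replaced by $(g+h)\sqrt\gamma/2$ in the second equation of (\ref{adj}). We keep the choice (\ref{pulse}), fix $0\le\nu<(4-\kappa^2)/4\kappa$, and set
\begin{align*}
u&=1-\frac{\kappa\sigma}2(1-z),& \sqrt\gamma\,w&=\sigma f,\\
h&=\frac{2\nu f}u,& \sigma&=\frac{4(\kappa+2\nu)}{4+\kappa^2}.
\end{align*}
In this range $\kappa\sigma<2$, so $h$ is bounded. The first equation of (\ref{adj}) holds by construction. The second becomes $\kappa^2\sigma(1-2z)/4=\sigma-\kappa u-2\nu$, which is satisfied for all $z$. Integrating $d(ub-wc)/dt$ as before,
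\begin{equation*}
b^{out}=\Big(1-\frac{\kappa\sigma}2\Big)b^{in}-(\sigma-\nu)a_f^{in}+\nu\,a_{f,ls}^{in\,\dag}.
\end{equation*}
Thus $n=\nu^2$ and $\tau=\sigma-\nu$, which is equality in (\ref{bound}).

Unit gain corresponds to $\nu=(2-\kappa)/(2+\kappa)$. The least noise of a write-in with unit gain and $\kappa\le2$, and the resulting fidelity for every coherent state, are therefore
\begin{equation}
n=\Big(\frac{2-\kappa}{2+\kappa}\Big)^2,\qquad F=\frac1{1+n}=\frac12+\frac{2\kappa}{4+\kappa^2}.
\end{equation}
At $\kappa=1$ this gives $F=0.9$. The ideal value for the feedback protocol of \cite{Julsgaard} without squeezing is $\sqrt{2/3}\approx0.82$.

\subsection{Loops which store no light}

Suppose that the loop is passive and instantaneous. Then $p_2(t)=s(t)x_1(t)+\dots$ with $|s|\le1$, where the omitted terms do not contain atomic operators. The vector $(x_A,p_A)$ obeys a linear equation with drift matrix
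\begin{equation*}
\Omega J+s\,g_1g_2\,J\mathbf e_2\mathbf e_1^T.
\end{equation*}
Here $J$ is the $2\times2$ symplectic matrix, and the unit vectors $\mathbf e_j$ specify the spin components seen in the two passes.

The trace of this matrix is at least $-|g_1g_2|$. By Liouville's formula, the propagator has determinant at least $e^{-\kappa_1\kappa_2}$. Writing $b^{out}=\mu b^{in}+\mu'b^{in\,\dag}+\dots$, this determinant equals $|\mu|^2-|\mu'|^2$. For equal couplings we conclude that
\begin{equation*}
|\mu|^2\ge e^{-\kappa^2}.
\end{equation*}
The protocol of \cite{MHPC} is thus optimal among such loops, for all pulse shapes and magnetic fields. A passive loop has to store light in order to improve on it.

\section{Consideration of noise}\label{Noise}

We treat atomic decay and optical losses separately. Neither is assumed to be small.

\subsection{Atomic decay}

Let the transverse spin relax towards the coherent spin state at the rate $\eta f^2(t)$, which follows the intensity of the pulse. For a flat pulse this is the noise model of \cite{MHPC}. Their protocol then has efficiency
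\begin{equation}\label{markov}
\tau_0^2=\frac{\kappa^2}{\kappa^2+\eta}\left(1-e^{-\kappa^2-\eta}\right).
\end{equation}
Appendix \ref{AppDecay} shows that (\ref{optdecay}) bounds the write-in efficiency of every loop with $n=0$. It also constructs a pulse which attains the bound with a cavity of any given linewidth. The time reversed pulse reads out with the same efficiency.

The inequality $\tau_{max}^2>\tau_0^2$ is strict for all $\kappa,\eta>0$. For example, at $\kappa^2=4$ and $\eta=7.5\%$ the minimum in (\ref{optdecay}) lies near $q=28$. It gives $\tau_{max}^2\approx0.979$, compared with $\tau_0^2\approx0.965$.

\subsection{Optical losses}

Let $\epsilon$ be the power transmission between the passes, for both polarizations. Let $\xi$ be the fraction of the cavity linewidth which is due to the coupling mirror. Appendix \ref{AppLoss} shows that the initial atomic state is still erased completely, provided that
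\begin{equation}\label{lossy}
\epsilon\xi\kappa^2=2+m+1/m.
\end{equation}
Storage and retrieval then form a phase insensitive Gaussian channel with
\begin{equation}\label{lossresult}
\mathcal T=\xi\sqrt\epsilon+\frac{1-\epsilon}{2\sqrt\epsilon},\qquad n=\frac{1-\epsilon}{2\epsilon}K,
\end{equation}
where $K=1+1/[m(m+2)]$. If the loss is caused by cell walls of reflectivity $r$, then $\epsilon=(1-r)^2$. The first and last wall multiply both $\mathcal T$ and $n$ by a further factor $1-r$. The average fidelity for coherent states is
\begin{equation*}
\bar F_{coh}=\frac1{1+n+\bar n(1-\mathcal T)^2}.
\end{equation*}

The cavity does not reduce the noise caused by reflections. Compared with the limit $m\to\infty$, this noise is larger by the factor $K$, which is $4/3$ for $m=1$ and $9/8$ for $m=2$. The corresponding values of $\epsilon\xi\kappa^2$ are $4$ and $4.5$. The scheme is therefore most useful when the available coupling, rather than reflection, limits the transfer.

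\section{Conclusions}

An empty cavity between two Faraday passes turns the exponentially accurate memory of \cite{MHPC} into an exact one at $\kappa^2=4$. This threshold, the trade-off between gain and noise below it, and the efficiency with atomic decay are optimal for every loop. We have not improved the entangling protocol of \cite{MHPC}. Three sequential passes through spins at rest \cite{KP,Fiurasek} also remain cheaper in pulse energy, where they can be implemented.

The main experimental demand is a strongly overcoupled cavity whose storage time is comparable to the pulse width. For $m=1$ and $T=100\,\mu$s one needs $\gamma/2\pi\approx3$\,kHz. Since the atoms stay outside this cavity, the light crosses the cell walls only four times.

\appendix

\section{Optimal efficiency with atomic decay}\label{AppDecay}

\subsubsection*{Upper bound}

We use the setting of section \ref{Arbitrary} with $g_1=\kappa f$ and $n=0$. Equation (\ref{bdot}) acquires the terms $-\eta f^2b/2+\sqrt\eta\,fF_A$, where $F_A$ is a vacuum Langevin operator. Define
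\begin{equation*}
u(t)=\langle0|[b(t),b^{out\,\dag}]|0\rangle=\langle0|b(t)|\phi\rangle.
\end{equation*}
The outgoing reservoir field $F_A-\sqrt\eta\,fb$ commutes with $b^{out\,\dag}$, and so does $p_{out}$. Hence $\langle0|F_A|\phi\rangle=\sqrt\eta\,fu$. Where $f\ne0$, we define $y$ by $fy=-ie^{i\theta_1}\langle0|a_{in}|\phi\rangle$. As a function of $z$,
\begin{equation}\label{uy}
u'=\frac\eta2u+\frac\kappa2y,\qquad u(1)=1.
\end{equation}
Put
\begin{equation*}
E=\int_0^1|y|^2dz,\qquad \ell=|u(0)|^2+\eta\int_0^1|u|^2dz.
\end{equation*}
Then $E\le\tau^2$, and Bessel's inequality gives $\tau^2+\ell\le1$.

For $\lambda>0$ let $q=\kappa^2/4\lambda$, and let $P$ solve
\begin{equation*}
P'=\eta-\eta P-qP^2,\qquad P(0)=1.
\end{equation*}
The solution is $qP=\chi'/\chi-\eta/2$, with $\chi=k\cosh kz+(q+\eta/2)\sinh kz$ and $k^2=\eta q+\eta^2/4$. It is positive and strictly decreasing, and
\begin{equation}\label{P1}
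1-P(1)=\frac q{q+\eta/2+k\coth k}.
\end{equation}
Integrating $(P|u|^2)'$ with the help of (\ref{uy}) gives the identity
\begin{equation}\label{square}
\ell+\lambda E=P(1)+\lambda\int_0^1\Big|y-\frac{2q}\kappa Pu\Big|^2dz.
\end{equation}
It follows that $P(1)\le1-\tau^2+\lambda\tau^2$. For every $0<\lambda<1$ we therefore have $\tau^2\le[1-P(1)]/(1-\lambda)$. Together with (\ref{P1}), this is the bound (\ref{optdecay}).

\subsubsection*{Optimal pulse}

Choose $y=2qPu/\kappa$, so that $u=\chi(z)/\chi(1)$ and $\ell+\lambda E=P(1)$. We first show that $E+\ell=1$ for some $\lambda\in(0,1)$. Equation (\ref{uy}) implies
\begin{equation}\label{balance}
1=\ell+\kappa\int_0^1uy\,dz\le\ell+\kappa\sqrt{\ell E/\eta}.
\end{equation}
For $\lambda\to0$ we have $\ell\le P(1)\to0$, and (\ref{balance}) forces $E\to\infty$. For $\lambda=1$ we have $E+\ell=P(1)<1$. By continuity the required $\lambda$ exists. For this value $E=[1-P(1)]/(1-\lambda)$, which saturates the upper bound.

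It remains to realize $y$ with the cavity. With decay, the first equation of (\ref{adj}) becomes $\dot u=\eta f^2u/2+Gw$. For $\sqrt\gamma\,w=fy$ this is (\ref{uy}). The second equation of (\ref{adj}) is equivalent to $w^2=W(z)$, where
\begin{equation*}
W(z)=\int_0^zy(y-\kappa u)\,dz'.
\end{equation*}
By (\ref{balance}), $W(1)=E+\ell-1=0$. The integrand has the sign of $2qP/\kappa-\kappa$, which is strictly decreasing. Hence $W$ is positive on $(0,1)$ and has simple zeros at both ends. The equation
\begin{equation}
f^2=\dot z=\gamma\,W(z)/y(z)^2
\end{equation}
therefore defines a normalized pulse with exponential tails, for any $\gamma$. With this pulse the write-in has $n=0$ and $\tau^2=E$.

For the time reversed pulse, $(b,c)=(u(-t),w(-t))$ solves the homogeneous equations of motion. The emitted field then contains $b^{in}$ with the amplitude $\sqrt\gamma\,w(-t)$, so the read-out efficiency is also $E$.

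The protocol of \cite{MHPC} corresponds to $y=\kappa u$, which gives $E+\ell=1$ and the value (\ref{markov}). Since $P$ is not constant, the integral in (\ref{square}) is then positive. This proves $\tau_0^2<\tau_{max}^2$.

\section{Gain and noise with optical losses}\label{AppLoss}

Frequency independent loss commutes with the action of the cavity, so we place all of it behind the cavity. The strong field is attenuated as well, and the second pass has coupling $\sqrt\epsilon\,g$. The atomic term thus still cancels in $a_{out}$. With vacuum Langevin operators $F_c$ and $F_L$, the steps leading from (\ref{loop}) to (\ref{rwa}) give
\begin{align*}
\dot b&=-\tfrac12\epsilon g\sqrt{\xi\gamma}\,c-\tfrac12g(N+N_{ls}^\dag),\\
\dot c&=\tfrac12g\sqrt{\xi\gamma}\,b-\tfrac\gamma2c+\sqrt\gamma\big(\sqrt\xi\,a_{in}+\sqrt{1-\xi}\,F_c\big),\\
a_{out}&=\sqrt\epsilon\big(\sqrt{\xi\gamma}\,c-a_{in}\big)+\sqrt{1-\epsilon}\,F_L.
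\end{align*}
Here $N=(1-\epsilon)a_{in}+\sqrt{\epsilon(1-\epsilon)}\,F_L$ has the commutator $[N(t),N^\dag(t')]=(1-\epsilon)\delta(t-t')$, and $N_{ls}$ is its lower sideband.

The homogeneous equations for $b$ and $\sqrt\epsilon\,c$ are those of (\ref{rwa}), with $g$ replaced by $\tilde g=\sqrt{\epsilon\xi}\,g$. Under the condition (\ref{lossy}) we can therefore use the functions (\ref{case2}).

\subsubsection*{Write-in}

Integrating $d(ub-\sqrt\epsilon\,wc)/dt$, we find
\begin{align*}
b^{out}={}&-\int\sqrt{\epsilon\gamma}\,w\big(\sqrt\xi\,a_{in}+\sqrt{1-\xi}\,F_c\big)dt\\
&-\frac12\int gu\,(N+N_{ls}^\dag)\,dt.
\end{align*}
There is no contribution from $b^{in}$. The integrals needed are
\begin{align*}
\int\tilde gu\sqrt\gamma\,w\,dt&=\int2u\dot u\,dt=1,\\
\int\tilde g^2u^2dt&=\frac{(1+m)^2}{m(m+2)}=K.
\end{align*}
The gain for the mode $a_w$ and the noise are consequently
\begin{equation*}
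\tau_w=\sqrt{\epsilon\xi}+\frac{1-\epsilon}{2\sqrt{\epsilon\xi}},\qquad n_w=\frac{(1-\epsilon)K}{4\epsilon\xi}.
\end{equation*}

\subsubsection*{Read-out}

Integrating $d(\bar ub+\sqrt\epsilon\,\bar wc)/dt$ expresses $\int\bar wc\,dt$ in terms of input operators. Inserting the result into $a_{out}$ gives
\begin{equation*}
a_r^{out}=\sqrt\xi\Big(b^{in}-\frac12\int g\bar u\,N_{ls}^\dag\,dt\Big)+\dots,
\end{equation*}
where the omitted terms are annihilation operators of vacuum fields. The read-out has gain $\sqrt\xi$ and noise $\xi n_w$. The complete transfer has $\mathcal T=\sqrt\xi\,\tau_w$ and $n=2\xi n_w$, which is (\ref{lossresult}). Creation and annihilation operators belong to different sidebands, so the channel is phase insensitive.

\section{Finite Larmor frequency}\label{AppRWA}

We bound the error made in replacing (\ref{full}) by (\ref{rwa}), for the hyperbolic secant pulse at fixed $\kappa$ and $m$. Propagate $b^{out}$ backwards in time, and let $v$ be the vector of its coefficients with respect to $(b,c,b^\dag,c^\dag)$. With dots now denoting derivatives in reversed time,
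\begin{equation*}
\dot v=(A+B)v.
\end{equation*}
The matrix $A$ comes from (\ref{rwa}). It satisfies $\|A\|\le G+\gamma/2$ and $A+A^\dag=-\gamma\Pi$, where $\Pi$ projects onto the cavity components. The matrix $B$ contains the oscillating terms and has $\|B\|=G$. The coefficients of the incoming field are $\sqrt\gamma\,\Pi v$. Moreover $|v|\le\exp\int G\,dt=e^{\pi\zeta}$.

Let $S$ be the oscillating primitive of $B$ at frozen $G$. Then $\|S\|=G/2\Omega$ and $\dot S=B+(\dot G/G)S$, with $|\dot G/G|\le1/T$. Let $v_0$ be the solution for $B=0$. The difference $\delta=(1-S)v-v_0$ vanishes initially and obeys
\begin{align*}
\dot\delta&=A\delta+Rv,\\
R&=AS-SA-SB-(\dot G/G)S.
\end{align*}
The above bounds give $\rho\equiv\int|Rv|\,dt=O(1/\Omega T)$. From
\begin{equation*}
\frac d{dt}|\delta|^2+\gamma|\Pi\delta|^2\le2|\delta||Rv|
\end{equation*}
we obtain $|\delta(\infty)|^2+\gamma\int|\Pi\delta|^2dt\le\rho^2$. In addition, $\gamma\int|Sv|^2dt=O[(\Omega T)^{-2}]$, and $S$ vanishes outside the pulse.

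Thus $b^{out}$ differs from (\ref{write}) by a linear combination of input operators whose coefficients have norm $O(1/\Omega T)$. At the points where (\ref{mugen}) vanishes, the residual $|\mu|^2$ and the noise $n$ are $O[(\Omega T)^{-2}]$. By the commutation relation of $b^{out}$, so is $1-\tau^2$. The same argument in forward time applies to the expression of $b^{in}$ through output operators, and hence to the read-out.

\end{document}
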